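\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wa}{\widehat{\alpha}}

\begin{document}

\title[The Harbourne--Huneke containment in positive characteristic]
{Frobenius powers and the Harbourne--Huneke containment for prime ideals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

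\begin{abstract}
We prove that $I^{((h+s-1)r)}\subseteq \m^r(I^{(s)})^r$ for all $r,s\geq 1$ when $I$ is a homogeneous prime ideal of height $h\geq 2$ in a polynomial ring over a perfect field of positive characteristic. This answers a question of Bisui, H\`a and Mahato for prime ideals, and gives the Harbourne--Huneke containment for primes of height two. For an arbitrary homogeneous radical ideal of big height $h$, we obtain the containment with $\m^{r+1-\lceil r/h\rceil}$ in place of $\m^r$, and with $\m^r$ itself unless the fractional part of $(h+s-1)\wa(I)$ exceeds $1-1/h$. That last case is left open.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the uniform containment between symbolic and ordinary powers of a homogeneous prime ideal gains a factor $\m^r$ in every positive characteristic. The underlying problem is the following: \emph{if a form vanishes along a variety to an order that forces it into the $r$-th power of the defining ideal, how far must it be from being a minimal generator of that power?}

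Let $S=k[x_0,\dots,x_n]$ be standard graded, with homogeneous maximal ideal $\m$. Let $I\subset S$ be a proper homogeneous radical ideal whose big height, the largest height of a minimal prime, is $h\geq 2$. We write $I^{(t)}$ for its symbolic powers, $\alpha(I^{(t)})$ for their initial degrees, and
$$
\wa(I)=\inf_{t\geq 1}\frac{\alpha(I^{(t)})}{t}
$$
for its Waldschmidt constant. Ein, Lazarsfeld and Smith \cite{ELS01} and Hochster and Huneke \cite{HoH02} proved that $I^{((h+s-1)r)}\subseteq (I^{(s)})^r$ for all $r,s\geq 1$. Harbourne and Huneke \cite[Conjecture 2.1]{HaH13} conjectured the refinement $I^{(hr)}\subseteq \m^{r(h-1)}I^r$ for ideals of fat points, and the same containment has since been studied for radical ideals in general.

In characteristic zero, Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM26} recently proved that
\begin{equation}\label{eq:main}
I^{((h+s-1)r)}\subseteq \m^r\,(I^{(s)})^r
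\end{equation}
for all $r,s\geq 1$. When $h=2$ and $s=1$, this is the Harbourne--Huneke containment. They asked the following.

\begin{question}[{\cite[Section 1]{BHM26}}]\label{question}
Does \eqref{eq:main} hold in positive characteristic?
\end{question}

Our main result gives an affirmative answer for prime ideals, with no condition on the size of the characteristic or on the singularities of $S/I$.

\begin{theorem}\label{thm:prime}
Suppose that $k$ is a perfect field of characteristic $p>0$ and $I\subset S$ is a homogeneous prime ideal of height $h\geq 2$. Then \eqref{eq:main} holds for all $r,s\geq 1$. The same is true for a homogeneous radical ideal of big height $h\geq 2$ whose minimal primes are permuted transitively by a finite group of degree-preserving automorphisms of $S$.
\end{theorem}

We do not settle Question \ref{question} for all radical ideals. For these, we prove a weaker containment and confine any failure of \eqref{eq:main} to a narrow range.

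\begin{theorem}\label{thm:radical}
Suppose that $k$ is a perfect field of characteristic $p>0$ and $I\subset S$ is a homogeneous radical ideal of big height $h\geq 2$. Let $r,s\geq 1$ and $c=h+s-1$. Then
$$
I^{(cr)}\subseteq \m^{\,r+1-\lceil r/h\rceil}\,(I^{(s)})^r.
$$
In particular, \eqref{eq:main} holds for $r\leq h$. Furthermore, if a form $F\in I^{(cr)}$ does not lie in $\m^r(I^{(s)})^r$, then all of the following hold:
\begin{enumerate}
\item the fractional part of $c\,\wa(I)$ is greater than $1-1/h$;
\item $r\,c\,\wa(I)\leq \deg F<r\lceil c\,\wa(I)\rceil$;
\item $p<2r^2\lceil c\,\wa(I)\rceil$.
\end{enumerate}
\end{theorem}

Condition (1) does not involve $r$. Thus, whenever it fails, \eqref{eq:main} holds for every $r$.

Gaining even one factor of $\m$ is delicate in positive characteristic, where Euler's formula says nothing about forms of degree divisible by $p$. Indeed, there are primes with $I^{(2)}\not\subseteq \m I$ in regular local rings of positive characteristic \cite{EM97}. Hochster and Huneke \cite{HoH07} and Takagi and Yoshida \cite{TY08} obtained a single factor of $\m$ by raising the symbolic exponent, as in $I^{(hr+1)}\subseteq\m I^r$. Bisui, H\`a and Mahato \cite[Theorem 1.2]{BHM26} showed in all characteristics that the resurgence of $I$ is smaller than $h$, by an amount that depends on $I$.

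The Harbourne--Huneke containment is also known for several special classes. Among them are squarefree monomial ideals \cite{CEHH17}, generic determinantal ideals and star configurations \cite{BGHN22}, and general points \cite{HaH13,Mal26}. For arbitrary finite sets of points, the bound on $\wa(I)$ that follows from \eqref{eq:main} is contained in Demailly's inequality, proved by H\`a and Sivakumar \cite{HS26} in characteristic zero and by Pokora and Szemberg \cite{PS26} in arbitrary positive characteristic. That inequality concerns only initial degrees, whereas \eqref{eq:main} involves the generators of $I^{(s)}$ of every degree.

The proof of \eqref{eq:main} in \cite{BHM26} bounds the degrees of the generators of a multiplier ideal by Nadel vanishing. This tool is unavailable in characteristic $p$, since Kawamata--Viehweg vanishing already fails on the blow-up of the plane at its points over a finite field \cite{CT18}. We replace it with a rigidity property of Frobenius expansions.

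Let $g_1,\dots,g_N$ be minimal homogeneous generators of $I^{(s)}$ and let $q=p^e$. A form $f\in I^{(cq)}$ can be written as
$$
f=\sum_j a_jg_j^q.
$$
Suppose that $\deg g_1=d$ and $\deg f<q(d+1)$. Then $a_1$ has degree less than $q$ and is determined by $f$. To prove \eqref{eq:main}, it suffices to show that such a coefficient always vanishes. We prove in Theorem \ref{rigidity} that, if it does not, the rational divisor
$$
A=\tfrac1q\big(\dv f-\dv a_1\big)
$$
depends on neither $f$ nor $q$. Hence $A$, which has degree $d$, is a common part of all effective rational divisors of degree less than $d+1$ that vanish to order $c$ along $V(I)$.

The last step is to move such a divisor by replacing its components with their polars. In general this gives a contradiction unless the degree of the divisor is within $1/h$ of $d+1$, which leads to Theorem \ref{thm:radical}. When $I$ is prime, the divisor can be taken to be a multiple of a reduced one, and an integrality argument closes the remaining gap.

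Several ingredients come from earlier work. The passage from Frobenius powers to ordinary powers is that of \cite{HoH02}. Degree bounds are extracted from expansions in $q$-th powers, with the help of derivatives, in \cite{HS26}. The integral part of a divisor is split off as in \cite{BHM26}, and lowering multiplicities by differentiation is a classical technique; see \cite{EKL95}.

The paper is organized in three further sections. Section 2 reduces the containment to the vanishing of the coefficients above. Section 3 constructs the divisor $A$ and proves the polar estimate. Section 4 contains the integrality argument, the proofs of Theorems \ref{thm:prime} and \ref{thm:radical}, and an example in which the exponent of $\m$ is optimal.

\section{Reduction to Frobenius powers}

From now on, $k$ is a perfect field of characteristic $p>0$, the letters $q,q'$ denote powers of $p$, and $K^{[q]}$ is the ideal generated by the $q$-th powers of the elements of an ideal $K$. The Frobenius map of $S$ is flat \cite{Kun69}. Consequently, Frobenius powers commute with finite intersections and with colons, and they preserve primary ideals; see \cite[Section 2]{HoH02}.

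For a nonzero homogeneous prime $\p$, set $\ord_\p(f)=\max\{t\mid f\in\p^{(t)}\}$. This is a valuation because $S_\p$ is regular. For a nonzero form $f$ and $\partial_j=\partial/\partial x_j$, we have
\begin{equation}\label{eq:ord}
\ord_\p(f)\leq \deg f \qquad\text{and}\qquad \ord_\p(\partial_jf)\geq \ord_\p(f)-1.
\end{equation}
The first inequality is the Zariski--Nagata containment $\p^{(t)}\subseteq\m^t$ \cite[(38.3)]{Nag62}. The second is the Leibniz rule in $S_\p$.

Fix $h\geq 2$. It is convenient to allow different multiplicities along different components. We therefore consider ideals
\begin{equation}\label{eq:J}
J=\p_1^{(s_1)}\cap\dots\cap\p_l^{(s_l)},
\end{equation}
where $l\geq 1$, each $s_i\geq 1$, and the $\p_i$ are pairwise incomparable nonzero homogeneous primes of height at most $h$. Write $\ord_i=\ord_{\p_i}$ and set
$$
c_i=s_i+h-1,\qquad J^{\{r\}}=\bigcap_{i=1}^l\p_i^{(rc_i)}.
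$$
If $J=I^{(s)}$, then $J^{\{r\}}=I^{((h+s-1)r)}$.

The following lemma is the argument of \cite{HoH02}.

\begin{lemma}\label{pigeon}
Let $f$ and $F$ be nonzero forms.
\begin{enumerate}
\item If $\ord_i(f)\geq q(s_i+\hgt\p_i-1)$ for all $i$, then $f\in J^{[q]}$.
\item If $K$ is a homogeneous ideal and $F^{\lceil q/r\rceil}\in K^{[q]}$ for all $q\gg0$, then $F\in K^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $J^{[q]}$ is the intersection of the $\p_i$-primary ideals $(\p_i^{(s_i)})^{[q]}$, so we may localize at $\p_i$. Let $y_1,\dots,y_b$ be a regular system of parameters there, with $b=\hgt\p_i$. If $\beta_1+\dots+\beta_b\geq q(s_i+b-1)$, then
$$
\sum_j\lfloor \beta_j/q\rfloor>(s_i+b-1)-b=s_i-1.
$$
Hence $y^\beta\in(\p_i^{s_i}S_{\p_i})^{[q]}$, and the assertion follows.

(2) Since $r\lceil q/r\rceil\leq q+r$, we have $F^{q+r}\in (K^{[q]})^r=(K^r)^{[q]}$. Thus $F^r\in(K^r:F)^{[q]}$ for all $q\gg 0$. If $F\notin K^r$, this gives $F^r\in\m^{[q]}$ for all $q\gg0$, which is impossible.
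\end{proof}

\begin{corollary}\label{heightone}
If some $\p_i$ has height one, then $J^{\{r\}}\subseteq\m^rJ^r$ for all $r\geq 1$.
\end{corollary}

\begin{proof}
Say $\p_1=(g)$, and let $F\in J^{\{r\}}$ be a nonzero form. Then $F'=F/g^r$ is a form with $\ord_1(F')\geq rs_1$. For $i\neq 1$ we have $g\notin\p_i$, so $\ord_i(F')\geq rc_i$. By Lemma \ref{pigeon}, $F'\in J^r$.
\end{proof}

Accordingly, \emph{we assume from now on that every $\p_i$ in \eqref{eq:J} has height at least two.}

\begin{definition}
A \emph{functional of degree $d$} on $J$ is an $S$-linear map $\lambda:J\to S/\m=k$ that vanishes on all forms of degree different from $d$.
\end{definition}

Since Frobenius is flat, the base change of $J$ along the $q$-th power map is $J^{[q]}$. Hence $\lambda$ induces a well-defined $S$-linear map
$$
\lambda_q:J^{[q]}\longrightarrow S/\m^{[q]},\qquad \sum_j a_jg_j^q\longmapsto\sum_j a_j\lambda(g_j)^q\qquad (g_j\in J),
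$$
which lowers degrees by $qd$. The ideal $\m^{[q]}$ contains no nonzero form of degree less than $q$. Therefore, when $f\in J^{[q]}$ is a form with $\deg f<q(d+1)$, we regard $\lambda_q(f)$ as a \emph{polynomial}. It is zero or a form of degree $\deg f-qd$.

\begin{lemma}\label{rules}
Let $f\in J^{[q]}$ be a form with $\deg f<q(d+1)$. The following identities hold in $S$:
\begin{enumerate}
\item $\lambda_q(af)=a\lambda_q(f)$ for every form $a$ with $\deg a+\deg f<q(d+1)$;
\item $\lambda_{qq'}(f^{q'})=\lambda_q(f)^{q'}$;
\item $\lambda_q(\partial_jf)=\partial_j\lambda_q(f)$ for all $j$, provided $q>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homogeneous expression $f=\sum_\nu a_\nu g_\nu^q$ with $g_\nu\in J$. Then $\lambda_q(f)=\sum_\nu a_\nu\lambda(g_\nu)^q$ in $S$, since only terms with $\deg g_\nu=d$ contribute. The identities follow by multiplying the expression by $a$, raising it to the power $q'$, and differentiating it, respectively.
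\end{proof}

By a \emph{divisor} we mean a finite formal sum $D=\sum_C v_CC$, where $v_C\in\mathbb{Q}$ and $C$ runs over the irreducible forms of $S$ up to scalars. A nonzero form $f$ has a divisor $\dv f$, given by its factorization, and $\deg$ and $\ord_i$ extend linearly to divisors. Inequalities between divisors and the integral part $\lfloor D\rfloor$ are understood coefficientwise. Set
$$
\cD(J,d)=\{D\geq 0\mid \deg D<d+1 \text{ and } \ord_i(D)\geq c_i\text{ for all } i\}.
$$
This set is closed under rational convex combinations. If $\frac1q\dv f\in\cD(J,d)$, then $f\in J^{[q]}$ by Lemma \ref{pigeon}, so the polynomial $\lambda_q(f)$ is defined.

\begin{definition}
A functional $\lambda$ of degree $d$ on $J$ is \emph{active} if $\lambda_q(f)\neq0$ for some $q$ and some form $f$ with $\frac1q\dv f\in\cD(J,d)$.
\end{definition}

An active functional is nonzero and $J$ is a proper ideal, so its degree is at least one.

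\begin{theorem}\label{reduction}
Let $F\in J^{\{r\}}$ be a nonzero form and let $d=\lfloor \deg F/r\rfloor$. Then $F\in\m^{\deg F-rd}J^r$. If $J$ has no active functional of degree $d$, then $F\in\m^rJ^r$.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_N$ be minimal homogeneous generators of $J$, and let $K_t$ be the ideal generated by those of degree at most $t$. Put $f=F^{\lceil q/r\rceil}$. Since $\deg F/r<d+1$, we have $\frac1q\dv f\in\cD(J,d)$ for $q\gg0$. Choose a homogeneous expression $f=\sum_j a_jg_j^q$. For degree reasons, $a_j=0$ when $\deg g_j>d$. Thus $f\in K_d^{[q]}$, and Lemma \ref{pigeon} gives $F\in K_d^r$. As $K_d^r$ is generated in degrees at most $rd$, the first assertion follows.

Suppose that no functional of degree $d$ is active, and let $\deg g_j=d$. By minimality of the generators, there is a functional $\lambda$ of degree $d$ that sends $g_j$ to $1$ and the other generators to $0$. Then $a_j=\lambda_q(f)=0$. Hence $f\in K_{d-1}^{[q]}$ for all $q\gg0$, and $F\in K_{d-1}^r$. Since $\deg F-r(d-1)\geq r$, we conclude that $F\in\m^rJ^r$.
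\end{proof}

It remains to determine when an active functional can exist.

\section{Fixed divisors and polar estimate}

We first show that an active functional forces the members of $\cD(J,d)$ to have almost all of their degree in common.

\begin{theorem}\label{rigidity}
Let $\lambda$ be an active functional of degree $d$ on $J$. There is a divisor $A$ of degree $d$, not necessarily effective, with the following properties.
\begin{enumerate}
\item Whenever $\frac1q\dv f\in\cD(J,d)$, we have $\lambda_q(f)\neq0$ and $\dv\lambda_q(f)=\dv f-qA$.
\item Every $D\in\cD(J,d)$ satisfies $D\geq A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cD_p$ be the set of members of $\cD(J,d)$ with coefficients in $\mathbb{Z}[1/p]$. For $D\in\cD_p$, choose $q$ and $f$ with $\dv f=qD$, and define
$$
A(D)=D-\tfrac1q\dv\lambda_q(f)
$$
if $\lambda_q(f)\neq0$. If $\lambda_q(f)=0$, let $A(D)$ be a formal symbol $*$. By Lemma \ref{rules}(1) and (2), $A(D)$ does not depend on the choice of $q$ and $f$.

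Suppose that $D\leq D'$ are both in $\cD_p$. For a common $q$, they are represented by forms $f$ and $af$. By Lemma \ref{rules}(1), $\lambda_q(af)=a\lambda_q(f)$ in the domain $S$. Therefore $A(D)=A(D')$.

Now let $D,D'\in\cD_p$ be arbitrary. Choose $q'$ so large that
$$
\max\{\deg D,\deg D'\}+\frac{\deg D'}{q'}<d+1,
$$
and, for $0\leq j\leq q'$, set
$$
D_j=\Big(1-\frac{j}{q'}\Big)D+\frac{j}{q'}D'.
$$
For $j<q'$, the divisors $D_j$, $D_{j+1}$ and $D_j+\frac1{q'}D'$ all belong to $\cD_p$, and the third is greater than or equal to each of the first two. Hence $A(D_j)=A(D_{j+1})$, and so $A(D)=A(D')$.

Since $\lambda$ is active, the common value is not $*$. It is a divisor $A$ of degree $d$, and (1) holds. For $D\in\cD_p$, the divisor $D-A=\frac1q\dv\lambda_q(f)$ is effective. Any $D\in\cD(J,d)$ is a limit of members of $\cD_p$, obtained by rounding its coefficients up. This proves (2).
\end{proof}

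We call $A$ the \emph{fixed divisor} of $\lambda$. The next lemma allows us to discard integral parts.

\begin{lemma}\label{floor}
Let $\lambda$ be an active functional of degree $d$ on $J$, let $D\in\cD(J,d)$, and let $b$ be a form with $\dv b=\lfloor D\rfloor$. Then $b\notin J$. Moreover, the ideal
$$
J'=J:b=\bigcap_{i\,:\,s_i>\ord_i(b)}\p_i^{(s_i-\ord_i(b))}
$$
has an active functional of degree $d'=d-\deg b$, and $D-\lfloor D\rfloor\in\cD(J',d')$.
\end{lemma}

\begin{proof}
Write $B=\lfloor D\rfloor$. By rounding up the coefficients of $D$, we find $q$ and a form $f$ with $D\leq\frac1q\dv f\in\cD(J,d)$. Then $f=b^qf'$ for a form $f'$, and $\lambda_q(f)\neq0$ by Theorem \ref{rigidity}.

Suppose that $b\in J$. Then $\lambda_q(f)=\lambda(b)^qf'$. Hence $\lambda(b)\neq0$, $\deg b=d$, and the fixed divisor of $\lambda$ is $B$. By \eqref{eq:ord},
$$
\ord_i(D-B)\leq\deg(D-B)<1.
$$
Since $\ord_i(B)$ is an integer, it follows that $\ord_i(B)\geq c_i$ for all $i$. Let $C$ be an irreducible factor of $b$. The ideal $J^{\{1\}}$ has height at least two, so it contains a form $g$ that is not divisible by $C$. For a small rational $t>0$, the divisor $(1-t)B+t\dv g$ belongs to $\cD(J,d)$, and its coefficient along $C$ is smaller than that of $B$. This contradicts Theorem \ref{rigidity}(2). Thus $b\notin J$.

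It follows that $J'$ is again of the form \eqref{eq:J}. Both $D-B$ and $\frac1q\dv f'$ belong to $\cD(J',d')$. The formula $\lambda'(g)=\lambda(bg)$ defines a functional of degree $d'$ on $J'$, and
$$
\lambda'_q(f')=\lambda_q(b^qf')\neq0.
$$
Hence $\lambda'$ is active.
\end{proof}

We move divisors by means of the following observation. Let $C$ be an irreducible form. Since $k$ is perfect and $C$ is not a $p$-th power, some $\partial_jC$ is nonzero, and it is not divisible by $C$ for degree reasons. For this index $j$, the product rule gives
\begin{equation}\label{eq:polar}
C\nmid\partial_ju\quad\text{for every squarefree form $u$ divisible by $C$.}
\end{equation}
In particular, the polar $\partial_ju$ is a nonzero form of degree $\deg u-1$.

\begin{lemma}\label{polar}
Let $D$ be an effective divisor with $\ord_i(D)\geq c_i$ for all $i$, and let $C$ be a component of $D$ with coefficient $v$. Let $t>0$ be a rational number with $t\leq(1+t/h)v$. Then there is an effective divisor $D_t$ such that $\ord_i(D_t)\geq c_i$ for all $i$,
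$$
\deg D_t=(1+t/h)\deg D-t,
$$
and the coefficient of $C$ in $D_t$ is $(1+t/h)v-t$.
\end{lemma}

\begin{proof}
Write $(1+t/h)D=\sum w_{C'}C'$, so that $w_C\geq t$. Let $y_1<\dots<y_L=t$ be the distinct positive values of $\min\{w_{C'},t\}$, and put $y_0=0$. Let $u_\nu$ be the product of the forms $C'$ with $w_{C'}\geq y_\nu$. Each $u_\nu$ is squarefree and divisible by $C$, and
$$
\sum_{\nu=1}^L(y_\nu-y_{\nu-1})\dv u_\nu=\sum_{C'}\min\{w_{C'},t\}\,C'\leq(1+t/h)D.
$$
Choose $j$ as in \eqref{eq:polar} and set
$$
D_t=(1+t/h)D+\sum_{\nu=1}^L(y_\nu-y_{\nu-1})\big(\dv\partial_ju_\nu-\dv u_\nu\big).
$$
This divisor is effective, and it has the stated degree and the stated coefficient along $C$. Since $\ord_i(D)\geq c_i\geq h$, inequality \eqref{eq:ord} gives
\[
\ord_i(D_t)\geq(1+t/h)\ord_i(D)-t\geq c_i.\qedhere
\]
\end{proof}

The following estimate is the main step toward Theorem \ref{thm:radical}.

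\begin{theorem}\label{estimate}
Suppose that $J$ has an active functional of degree $d$. Then every $D\in\cD(J,d)$ satisfies
$$
d+1-\deg D\leq\frac1h\Big(1-\frac{h-1}{d}\Big).
$$
\end{theorem}

\begin{proof}
Replacing $(J,d,D)$ by $(J',d',D-\lfloor D\rfloor)$ as in Lemma \ref{floor} preserves the left side. It does not increase the right side, because $1\leq d'\leq d$. We may therefore assume that $D=\sum v_CC$ with every $v_C<1$.

Put $\delta=\deg D$ and $\varepsilon=d+1-\delta>0$, and let $A=\sum a_CC$ be the fixed divisor. Let $t>0$ be a rational number with
\begin{equation}\label{eq:t}
t(\delta/h-1)<\varepsilon.
\end{equation}
We claim that, for every irreducible form $C$,
\begin{equation}\label{eq:aC}
a_C\leq v_C\cdot\max\Big\{0,\,1-\frac{h-1}{h}\,t\Big\}.
\end{equation}
If $v_C=0$, this follows from $A\leq D$. Suppose that $v_C>0$. If $t\leq(1+t/h)v_C$, then the divisor $D_t$ of Lemma \ref{polar} belongs to $\cD(J,d)$ by \eqref{eq:t}. By Theorem \ref{rigidity}(2) and the inequality $v_C<1$,
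$$
a_C\leq(1+t/h)v_C-t\leq(1+t/h-t)v_C.
$$
Otherwise, $t'=hv_C/(h-v_C)$ is smaller than $t$, so it also satisfies \eqref{eq:t}. Then $D_{t'}\in\cD(J,d)$ has coefficient zero along $C$, and $a_C\leq0$. This proves the claim.

Multiply \eqref{eq:aC} by $\deg C$ and sum over $C$. Since $\deg A=d\geq1$, we obtain
$$
d\leq\delta\Big(1-\frac{h-1}{h}\,t\Big).
$$
If $\delta\leq h$, then every $t>0$ satisfies \eqref{eq:t}, and the last inequality fails for large $t$. Hence $\delta>h$. Letting $t$ increase to $h\varepsilon/(\delta-h)$, we find that
$$
1-\varepsilon=\delta-d\geq\frac{(h-1)\delta\,\varepsilon}{\delta-h}.
$$
Solving for $\varepsilon$ and using $\delta-1<d$ gives
\[
\varepsilon\leq\frac{\delta-h}{h(\delta-1)}=\frac1h\Big(1-\frac{h-1}{\delta-1}\Big)\leq\frac1h\Big(1-\frac{h-1}{d}\Big).\qedhere
\]
\end{proof}

\begin{corollary}\label{weak}
For all $r\geq1$, we have $J^{\{r\}}\subseteq\m^{\,r+1-\lceil r/h\rceil}J^r$.
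\end{corollary}

\begin{proof}
Let $F\in J^{\{r\}}$ be a nonzero form and let $d=\lfloor\deg F/r\rfloor$. By Theorem \ref{reduction}, we may assume that $J$ has an active functional of degree $d$. Theorem \ref{estimate}, applied to $\frac1r\dv F$, gives $\deg F-rd>r-r/h$. The left side is an integer, so it is at least $r+1-\lceil r/h\rceil$. The first assertion of Theorem \ref{reduction} completes the proof.
\end{proof}

For the ideal $J$ of any fat point scheme in $\mathbb{P}^2_k$, we may take $h=2$, and $J^{(2r)}\subseteq J^{\{r\}}$. Corollary \ref{weak} then reads $J^{(2r)}\subseteq\m^{\lfloor r/2\rfloor+1}J^r$. In particular, the conjecture of Harbourne and Huneke holds in the plane for $r\leq2$.

\section{Integrality and the containment for prime ideals}

We now exclude the degrees that Theorem \ref{estimate} leaves open, in two situations. In the first, $\cD(J,d)$ contains a multiple of a reduced divisor.

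\begin{lemma}\label{reduced}
Let $J=I^{(s)}$, where $I=\p_1\cap\dots\cap\p_l$. Suppose that $\cD(J,d)$ contains a rational multiple of $\dv u$ for some squarefree form $u$. Then $J$ has no active functional of degree $d$.
\end{lemma}

\begin{proof}
Put $c=h+s-1$, $e=\deg u$ and $m=\min_i\ord_i(u)$. The hypothesis implies that $m\geq1$ and $\frac cm\dv u\in\cD(J,d)$. Write $c=am+c'$ with integers $a\geq0$ and $0\leq c'<m$.

Suppose that $J$ has an active functional of degree $d$. By Lemma \ref{floor}, the proper ideal $J'=J:u^a$ has an active functional of degree $d'=d-ae$, and
$$
D_0=\frac{c'}{m}\dv u\in\cD(J',d').
$$
Let $A$ be the fixed divisor of this functional. For each prime $\p_i$ that occurs in $J'$, the order of vanishing required in the definition of $\cD(J',d')$ is $c-a\ord_i(u)$. This number is at least $h$ and at most $c'$. In particular, $2\leq c'<m$.

Let $\delta=\deg D_0=c'e/m$. By \eqref{eq:ord}, $e\geq m$, and so $\delta\geq c'\geq2$. The number $d'+1-\delta$ is a positive integer multiple of $1/m$. Hence
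\begin{equation}\label{eq:gap}
\delta+\frac1m\leq d'+1.
\end{equation}
Set
$$
t=\frac{m-1}{m(\delta-1)},
$$
and note that $0<t<1$.

Let $C$ be an irreducible factor of $u$, and choose $j$ as in \eqref{eq:polar}. The divisor $D_1=\frac{c'}{m-1}\dv\partial_ju$ does not involve $C$, and $\ord_i(D_1)\geq c'$ for all $i$ by \eqref{eq:ord}. Its degree is
$$
\frac{c'(e-1)}{m-1}=\delta+\frac{\delta-c'}{m-1}.
$$
Therefore, by \eqref{eq:gap},
$$
\deg\big((1-t)D_0+tD_1\big)=\delta+\frac{\delta-c'}{m(\delta-1)}<\delta+\frac1m\leq d'+1.
$$
Thus $(1-t)D_0+tD_1\in\cD(J',d')$. By Theorem \ref{rigidity}(2), the coefficient of $C$ in $A$ is at most $(1-t)c'/m$.

This holds for every factor $C$ of $u$, and $A\leq D_0$. It follows that $A\leq(1-t)D_0$. Taking degrees and using \eqref{eq:gap} once more, we obtain
$$
d'\leq\delta-t\delta<\delta-\frac{m-1}{m}\leq d',
$$
a contradiction.
\end{proof}

In the second situation, the characteristic is large compared with the denominators involved.

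\begin{lemma}\label{largep}
Suppose that $J$ has an active functional of degree $d$ and that $\frac1r\dv F\in\cD(J,d)$ for some form $F$. Then $p<2r^2(d+1)$.
\end{lemma}

\begin{proof}
Let $D=\frac1r\dv F$. By Lemma \ref{floor}, we may assume that $\lfloor D\rfloor=0$, since this replaces $F$ by $F/b^r$ and does not increase $d$. Let $\lambda$ be the active functional and $A$ its fixed divisor.

Suppose that $p\geq2r^2(d+1)$. Put $a=\lceil p/r\rceil$ and $e=\deg F$, so that $1\leq e\leq r(d+1)-1$. Then
$$
(a+1)e\leq\frac{pe}{r}+2e\leq p(d+1)-\frac pr+2e<p(d+1).
$$
In particular, $\frac1p\dv F^a\in\cD(J,d)$. By Theorem \ref{rigidity}, $G=\lambda_p(F^a)$ is nonzero and $\dv F^a-\dv G=pA$.

The degree bound above allows us to apply Lemma \ref{rules} to the identity $F\,\partial_j(F^a)=a(\partial_jF)F^a$. We get $F\,\partial_jG=a(\partial_jF)G$ for all $j$. Hence every partial derivative of $F^a/G$ vanishes, and $F^a/G$ is the $p$-th power of a rational function. This means that $A$ has integer coefficients. Since $A\leq D$ and $\lfloor D\rfloor=0$, we conclude that $A\leq0$, contrary to $\deg A=d\geq1$.
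\end{proof}

We can now prove the results stated in the introduction. In both proofs, $J=I^{(s)}$ and $c=h+s-1$. By Corollary \ref{heightone}, we may assume that $I$ has no minimal prime of height one.

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $\Gamma$ be a finite group as in the statement; when $I$ is prime, take the trivial group. By Theorem \ref{reduction}, it suffices to show that $J$ has no active functional.

Suppose that it has one, of degree $d$. Then $\cD(J,d)$ is nonempty, convex and stable under $\Gamma$. Averaging over $\Gamma$, we find an invariant divisor $D\in\cD(J,d)$. Write
$$
D=\sum_\nu v_\nu\dv u_\nu\qquad(v_\nu>0),
$$
where each $u_\nu$ is the product of the distinct irreducible forms in one $\Gamma$-orbit. Since $\Gamma$ permutes the $\p_i$ transitively, the number $m_\nu=\ord_i(u_\nu)$ does not depend on $i$, and $\sum_\nu v_\nu m_\nu\geq c$.

Among the indices with $m_\nu>0$, choose $\mu$ for which $\deg u_\mu/m_\mu$ is smallest. Then
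$$
\deg D\geq\frac{\deg u_\mu}{m_\mu}\sum_\nu v_\nu m_\nu\geq\frac{c}{m_\mu}\deg u_\mu.
$$
Hence $\frac{c}{m_\mu}\dv u_\mu\in\cD(J,d)$. As $u_\mu$ is squarefree, this contradicts Lemma \ref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
The first containment is Corollary \ref{weak}. Suppose that the form $F\in I^{(cr)}$ does not lie in $\m^rJ^r$, and let $d=\lfloor\deg F/r\rfloor$. By Theorem \ref{reduction}, $J$ has an active functional of degree $d$. Also, $\frac1r\dv F\in\cD(J,d)$.

By the definition of $\wa(I)$, the infimum of the degrees of the effective divisors $D$ with $\ord_i(D)\geq c$ for all $i$ is $c\,\wa(I)$. Since $\cD(J,d)$ is nonempty, this is also the infimum of the degrees of its members. Theorem \ref{estimate} gives
$$
0<d+1-c\,\wa(I)\leq\frac1h\Big(1-\frac{h-1}{d}\Big)<\frac1h.
$$
This proves (1) and shows that $d+1=\lceil c\,\wa(I)\rceil$. Assertion (2) follows from $c\,\wa(I)\leq\deg F/r<d+1$, and (3) follows from Lemma \ref{largep}.
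\end{proof}

In height two, the ideal $(x_0,x_1)$ shows that the exponent of $\m$ in Theorem \ref{thm:prime} cannot be raised. The exponent is also optimal for the following configuration, which is particular to positive characteristic.

\begin{example}
Fix $q>1$ and let $k=\overline{\mathbb{F}}_p$. Choose $P\in\mathbb{P}^2(\mathbb{F}_q)$, and let $I$ be the ideal of $X=\mathbb{P}^2(\mathbb{F}_q)\setminus\{P\}$. The stabilizer of $P$ in $\mathrm{GL}_3(\mathbb{F}_q)$ acts transitively on $X$. By Theorem \ref{thm:prime}, $I^{(2r)}\subseteq\m^rI^r$ for all $r$.

A form $g$ of degree $2q-2$ takes a well-defined value at each point of $\mathbb{P}^2(\mathbb{F}_q)$, computed on any representative in $\mathbb{F}_q^3$. Since $2q-2<3(q-1)$, we have $\sum_{x\in\mathbb{F}_q^3}g(x)=0$, so these values add up to zero. It follows that every form in $I$ of degree at most $2q-2$ vanishes at $P$. Consequently, every form in $\m^{q+1}I^q$ that does not vanish at $P$ has degree at least $(q+1)+q(2q-1)=2q^2+1$.

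Let $u$ be the product of the $q^2$ lines defined over $\mathbb{F}_q$ that miss $P$. Each point of $X$ lies on $q$ of them, so $u^2\in I^{(2q)}$. This form has degree $2q^2$ and does not vanish at $P$. Therefore $I^{(2q)}\not\subseteq\m^{q+1}I^q$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGHN22}
S. Bisui, E. Grifo, H. T. H\`a and T. T. Nguyen, \emph{Demailly's conjecture and the containment problem}, J. Pure Appl. Algebra \textbf{226} (2022), 106863.

\bibitem{BHM26}
S. Bisui, T. H. H\`a and D. Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem{CT18}
P. Cascini and H. Tanaka, \emph{Smooth rational surfaces violating Kawamata--Viehweg vanishing}, Eur. J. Math. \textbf{4} (2018), 162--176.

\bibitem{CEHH17}
S. M. Cooper, R. J. D. Embree, H. T. H\`a and A. H. Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 39--55.

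\bibitem{EKL95}
L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{ELS01}
L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem{EM97}
D. Eisenbud and B. Mazur, \emph{Evolutions, symbolic squares, and Fitting ideals}, J. Reine Angew. Math. \textbf{488} (1997), 189--201.

\bibitem{HS26}
T. H. H\`a and A. Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

\bibitem{HaH13}
B. Harbourne and C. Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 247--266.

\bibitem{HoH02}
M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

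\bibitem{HoH07}
M. Hochster and C. Huneke, \emph{Fine behavior of symbolic powers of ideals}, Illinois J. Math. \textbf{51} (2007), 171--183.

\bibitem{Kun69}
E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{Mal26}
G. Malara, \emph{From Demailly's inequality to Harbourne--Huneke containments for general points}, arXiv:2610.08335.

\bibitem{Nag62}
M. Nagata, \emph{Local rings}, Interscience, New York, 1962.

\bibitem{PS26}
P. Pokora and T. Szemberg, \emph{Demailly's inequality for finite sets of points in positive characteristic}, arXiv:2609.16337.

\bibitem{TY08}
S. Takagi and K. Yoshida, \emph{Generalized test ideals and symbolic powers}, Michigan Math. J. \textbf{57} (2008), 711--724.

\end{thebibliography}

\end{document}
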